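# Dynamic Locality-Sensitive Orderings and Shortest Paths in Doubling Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic algorithms for doubling metrics, including the dynamic locality-sensitive orderings (LSO) of La and Le, assume that the metric is fixed and is given by a distance oracle. Only the point set changes. In a network neither assumption holds: distances have to be computed, and one edge update can change most of them.

We solve the problem in which the metric itself changes. For unweighted graphs whose doubling dimension stays bounded under edge insertions and deletions, we give a deterministic data structure with polylogarithmic worst-case update time. It answers $(1+\varepsilon)$-approximate distance queries, and it maintains an LSO and a $(1+\varepsilon)$-tree cover of constant size. An update changes $O(\log n)$ consecutive pairs in the orderings, which is optimal.

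For weighted doubling graphs the update time is $\tilde O(\sqrt{\mu})$, where $\mu\le m$ bounds the number of edges of length about $r$ that touch a ball of radius $r$. A polynomially better dependence on $\mu$, for any stretch below 3, would refute the OMv conjecture, already in doubling dimension 3 and maximum degree 3. Applications under edge updates include nearest-terminal search, bichromatic closest pairs, fault-tolerant emulators and Steiner tree costs.

## 1 Introduction

Locality-sensitive orderings, due to Chan, Har-Peled and Jones [CHJ20], reduce proximity problems in a metric space to problems on a few sorted lists.

**Definition 1 ($(\tau,\varepsilon)$-LSO).** A $(\tau,\varepsilon)$-LSO of a metric space $(V,d)$ is a family of at most $\tau$ linear orderings of $V$ with the following property. For all $u,v$ at finite distance, some ordering places between $u$ and $v$ only points within distance $\varepsilon d(u,v)$ of $u$ or of $v$.

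Filtser and Le [FL22] proved that $\varepsilon^{-O(\lambda)}$ orderings suffice in doubling dimension $\lambda$. La and Le [LL24] maintained such a family under point insertions and deletions in $\varepsilon^{-O(\lambda)}\log n$ time per update, which gives a general method for making constructions in doubling metrics dynamic. As in the earlier work on dynamic nets and oracles [CG06, BGKLR11], the distance between two points never changes and can be read in constant time.

Doubling dimension is also a standard model for networks, where the metric is the shortest-path metric of a graph. Static tree covers, routing schemes and oracles for such *doubling graphs* are well understood [CCLST25]. The natural dynamic operation is now an edge update, and the method of [LL24] does not apply. It would need a dynamic distance oracle as a subroutine, and even with one, every stored distance may become wrong after a single update.

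The known dynamic oracles leave this case open.

- In general graphs, Haeupler, Long and Saranurak [HLS24] obtain update time $n^{\delta}$ with a large constant stretch depending on $\delta$.
- In planar graphs, Filtser, Goranci, Patel and Probst Gutenberg [FGPP24] obtain stretch $1+\varepsilon$ in $n^{o(1)}$ amortized time.
- Collette and Iacono [CI24] maintain exact distances in logarithmic time when the highway dimension is constant. This condition is stronger than doubling and excludes even the square grid.
- Abraham, Chechik, Gavoille and Peleg [ACGP16] handle edge failures in a fixed unweighted doubling graph, with query time quadratic in the number of failures. Their damaged graph need not be doubling, so their model is incomparable with ours.

We show that the complexity of the problem is governed by one further parameter.

**Definition 2 (Edge load).** The *edge load* of a weighted graph is the maximum, over vertices $v$ and radii $r>0$, of the number of edges with weight in $(r,2r]$ that have an endpoint within distance $r$ of $v$.

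The load is at most the number $m$ of edges. It is $2^{O(\lambda)}$ in unweighted doubling graphs. It is also $2^{O(\lambda)}$ in every weighted graph that is doubling when its edges are viewed as continuous segments (Observation 1). Gupta and Talwar [GT08] studied the difference between this continuous condition and the usual one.

A *$(1+\varepsilon)$-tree cover* is a family of weighted trees, each containing $V$ and possibly other nodes. No tree shortens a distance, and every distance is preserved within a factor $1+\varepsilon$ by some tree.

**Theorem 1.** Let $G$ be an $n$-vertex graph with weights in $[1,W]$ that undergoes edge insertions, deletions and weight changes. Suppose it always has doubling dimension at most $\lambda$ and edge load at most $\mu$. Let $\varepsilon\in(0,1/2]$ and $L=\lceil\log(2nW)\rceil$. There is a deterministic data structure with worst-case update time
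$$(L/\varepsilon)^{O(\lambda)}\sqrt{\mu}$$
that

- (a) answers distance queries with stretch $1+\varepsilon$ in $O(\log^2(nW/\varepsilon))$ time;
- (b) maintains an $(\varepsilon^{-O(\lambda)},\varepsilon)$-LSO, with predecessor and successor queries in $O(1)$ time;
- (c) maintains a $(1+\varepsilon)$-tree cover with $\varepsilon^{-O(\lambda)}$ trees.

An update changes only $\varepsilon^{-O(\lambda)}L$ consecutive pairs of the orderings and edges of the trees. The preprocessing time and the space are $(n+m)(L/\varepsilon)^{O(\lambda)}$.

For unweighted graphs the update time is thus $(\log n/\varepsilon)^{O(\lambda)}$. To our knowledge this is the first fully dynamic $(1+\varepsilon)$-distance oracle for doubling graphs with polylogarithmic update time. It also covers, for example, a three-dimensional grid whose weights vary freely within a constant range. For arbitrary weighted doubling graphs, with $\varepsilon$ and $\lambda$ fixed and $W$ polynomial, the update time is $\tilde O(\sqrt m)$.

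One might expect doubling dimension alone to give polylogarithmic time, as it does for point updates. The next theorem is evidence that it does not, and that $\sqrt\mu$ is the right dependence.

**Theorem 2.** Fix $\eta,\gamma\in(0,1)$. Consider data structures that answer distance queries with stretch $3-\eta$ in graphs that always have doubling dimension at most 3, maximum degree 3 and weights $O(n)$.

- (a) Polynomial preprocessing time, amortized update time $O(\mu^{1/2-\gamma})$ and query time $O(\mu^{1-\gamma})$ would refute the online matrix-vector (OMv) conjecture. This holds for load bound $\mu=\Theta(n^{c})$ with any fixed $c\in(0,1]$.
- (b) Preprocessing time $O(n^{1+\gamma})$ with update and query time $O(n^{\gamma})$ would give an $O(m^{1+\gamma})$-time algorithm for triangle detection in $m$-edge graphs.

Several hypotheses of fine-grained complexity have recently been refuted [AV26], so we give both reductions. By (b), the separation between polylogarithmic and polynomial time needs only that triangles cannot be detected in almost linear time. The bound of [AYZ97] for that problem is $m^{4/3}$ even if $\omega=2$.

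The number of changes to the orderings in Theorem 1 is optimal unconditionally. In particular, the dependence on the spread, which [LL24] avoids for point updates, cannot be avoided for edge updates.

**Theorem 3.** For constant $\tau$ and $\varepsilon\le1/8$, every algorithm that maintains a $(\tau,\varepsilon)$-LSO under edge updates creates $\Omega(\min\{n,\log(nW)\})$ new consecutive pairs in some update. This holds even if the graph is always a disjoint union of paths.

Two questions remain open. We do not know whether the exponent of $L$ in the update time must grow with $\lambda$. Also, Theorem 2 concerns distance estimates, so an LSO without them might be maintainable faster when $\mu$ is large.

**Model assumptions.** Graphs are undirected, simple and possibly disconnected. The vertex set is fixed, and the bounds $W$, $\lambda\ge1$ and $\mu\ge1$ are known. Weights can be added and compared in constant time. We use no distance oracle, no embedding and no advance knowledge of the edges.

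### 1.1 Key Technical Ideas

We maintain a hierarchy of nets. Each net point stores estimated distances to the nearby points of its own net, and each level is computed from the level below with relative error $O(\varepsilon/L)$.

Such hierarchies of local distance tables appear in [ACGP16, CI24]. The closest precedent is the work of Bhore, Conroy and Filtser [BCF26], who maintain distance estimates inside their own light spanner in $(\log\Phi/\varepsilon)^{O(\lambda)}$ time, where $\Phi$ is the spread. In their setting the ambient metric is fixed and its nets can be maintained independently [GGN04]. Here the nets must be repaired from the very estimates that depend on them. This raises three difficulties.

**(C1) Repairs must not cascade.** An update changes distances at all scales. However, it changes no vertex's distance to the *set* of the two endpoints of the updated edge. We state every invariant in terms of true distances. Whatever is stored far from that set, relative to its own scale, then remains true without being inspected. Only $2^{O(\lambda)}$ net points change on each level.

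**(C2) Long edges move with their clusters.** When a cluster changes its parent, up to $\mu$ long edges get new endpoints in the hierarchy. Our *edge tracker* groups these edges into blocks of size about $\sqrt\mu$ along the net tree, and never touches most of them. It adapts the idea behind Frederickson's two-dimensional topology trees [Fre85]. Theorem 2 shows that this step is the real bottleneck.

**(C3) The orderings must be few and must change little.** The tables have polylogarithmic size, whereas we want constantly many orderings. We use the pair-coloring construction of [BFN22, FL22], which is also used in [LL24]. Each colored pair is stored with a certificate whose validity is local. An update invalidates only $\varepsilon^{-O(\lambda)}$ certificates on each level.

### 1.2 Applications

The applications of LSOs in [CHJ20, LL24] now extend to changing metrics, with the points replaced by a dynamic set $U\subseteq V$ of *terminals*. A *$k$-fault-tolerant $t$-emulator* is a weighted graph $H$ on $U$ such that, for every $F\subseteq U$ with $|F|\le k$,
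$$d_G(u,v)\le d_{H-F}(u,v)\le t\,d_G(u,v)\qquad\text{for all }u,v\in U\setminus F.$$

**Theorem 4.** In the setting of Theorem 1, the following can be maintained under both edge updates and terminal updates.

- (a) A $k$-fault-tolerant $(1+\varepsilon)$-emulator of degree $(k+1)\varepsilon^{-O(\lambda)}$, in worst-case time $(L/\varepsilon)^{O(\lambda)}(\sqrt\mu+k^2)$.
- (b) A $(1+\varepsilon)$-approximate closest red–blue pair of terminals, and a structure that returns a $(1+\varepsilon)$-nearest terminal of any vertex in $\varepsilon^{-O(\lambda)}L$ time. The worst-case update time is that of Theorem 1.
- (c) For terminals in one component, a $(1+\varepsilon)$-approximation of the minimum spanning tree weight of $(U,d_G)$, and a $(2+\varepsilon)$-approximation of the optimal Steiner tree cost. The update time is that of Theorem 1, amortized.

## 2 Preliminaries

### 2.1 Basic Notation

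Logarithms are binary. We write $d$ for the shortest-path distance and $B(v,r)$ for the closed ball. The doubling dimension is at most $\lambda$ if every ball of finite radius $r$ can be covered by $2^\lambda$ balls of radius $r/2$. This implies the *packing bound*: for $R\ge r$, a ball of radius $R$ contains at most $(4R/r)^\lambda$ points with pairwise distances greater than $r$.

**Observation 1.** If the doubling dimension is at most $\lambda$ and all weights lie in $[1,C]$, the load is $(2C)^{O(\lambda)}$. If the space obtained by replacing each edge with a segment of the same length has doubling dimension at most $\lambda$, the load is at most $8^\lambda$.

*Proof.* In the first case only radii $r<C$ matter. The edges counted then lie inside $B(v,3C)$, which has $(2C)^{O(\lambda)}$ vertices. In the second case, the midpoints of the edges counted lie within $2r$ of $v$ and are more than $r$ apart. ∎

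Let $K$ be the least power of two with $K\ge2^{10}(L+3\log K)/\varepsilon$, and put $h=L+3\log K$. Then
$$2^{15}/\varepsilon\le K\le(L/\varepsilon)^{O(1)},\qquad h=O(L+\log(1/\varepsilon)).$$
We multiply all weights by $K^2$, so that finite distances between distinct vertices lie in $[K^2,nWK^2)$. For $0\le i\le h$ define
$$r_i=2^i,\qquad R_i=Kr_i,\qquad \alpha_i=(1+256/K)^i\le e^{\varepsilon/4}\le1+\varepsilon/2 .$$
All dictionaries are balanced search trees. Their overhead, like every other factor polynomial in $h$, is absorbed in $K^{O(\lambda)}$.

### 2.2 Locality of an Update

Let $S$ be the set of the two endpoints of the updated edge. The words *old* and *new* refer to the states before and after the update.

**Lemma 1.** The function $f(x)=d(x,S)$ is the same in the old and new graphs, and $f(y)\le f(x)+d(x,y)$ holds in both. If $f(x)>\rho$, then the walks from $x$ of length at most $\rho$ are the same in both graphs. In particular, so are $B(x,\rho)$ and the distances from $x$ to its points.

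*Proof.* A walk visits $S$ before it can use the updated edge. Its prefix up to the first visit to $S$ is therefore a walk of the same length in both graphs. The inequality is the triangle inequality. ∎

## 3 Net Hierarchy: Static Construction

**Definition 3 (Net hierarchy).** A net hierarchy consists of sets $V=N_0\supseteq N_1\supseteq\dots\supseteq N_h$, parent maps $p_i:N_{i-1}\to N_i$, and a table $\Lambda_i(x)$ for each $x\in N_i$, with the following properties.

- **[Packing.]** Distinct points of $N_i$ are at distance greater than $r_i/2$.
- **[Covering.]** $d(z,p_i(z))\le r_i$ for $z\in N_{i-1}$, and $p_i(z)=z$ for $z\in N_i$.
- **[Tables.]** Every entry $(y,\ell)$ of $\Lambda_i(x)$ satisfies $y\in N_i$ and $d(x,y)\le\ell\le\min\{\alpha_id(x,y),\,2R_i\}$. Every $y\in N_i$ with $d(x,y)\le R_i$ has exactly one entry.

The pairs $(x,i)$ with $x\in N_i$ are the nodes of a forest, in which we store parent and child pointers. Let $a_i(v)$ be the level-$i$ ancestor of $v$. Covering gives $d(v,a_i(v))\le2r_i$. The *cluster* of $(x,i)$ is $\{v:a_i(v)=x\}$.

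By packing, a node has $2^{O(\lambda)}$ children and a table has $K^{O(\lambda)}$ entries. Since distinct vertices are at distance at least $K^2>R_0$, the table $\Lambda_0(x)=\{(x,0)\}$ is always valid.

### 3.1 The Construction

Let $F_j$ be the set of edges with weight in $(R_j/4,8R_j]$. For $x\in N_j$, the query $\mathrm{Lift}(x,j)$ returns, for each $y\in N_j$, the lightest edge of $F_j$ between the clusters of $(x,j)$ and $(y,j)$, if there is one. Section 5 implements it in $K^{O(\lambda)}\sqrt\mu$ time.

Define a digraph $A_j$ on $N_j$ with two kinds of arcs:

- an arc $x\to y$ of length $\ell$ for each $(y,\ell)\in\Lambda_j(x)$;
- an arc $x\to y$ of length $w(e)+4r_j$ for each edge $e$ that $\mathrm{Lift}(x,j)$ returns for $y$.

The procedure $\mathrm{Explore}(x,j)$ runs Dijkstra's algorithm in $A_j$ from $x$. It returns every vertex at $A_j$-distance $\ell\le16R_j$, together with $\ell$.

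Given level $i-1$, we build level $i$ with two rules, starting from $N_i=\emptyset$.

> **Attach$(z)$.** If $\Lambda_{i-1}(z)$ has an entry $(x,\ell)$ with $x$ currently in $N_i$ and $\ell\le r_i$, set $p_i(z)=x$. Otherwise add $z$ to $N_i$ and set $p_i(z)=z$.
>
> **Tabulate$(x)$.** Let $\Lambda_i(x)$ consist of the pairs $(y,\ell)$ returned by $\mathrm{Explore}(x,i-1)$ with $y\in N_i$ and $\ell\le2R_i$.

We attach every point of $N_{i-1}$ and then tabulate every point of $N_i$.

### 3.2 The Analysis

**Lemma 2.** Suppose that levels $0,\dots,j$ are valid, where $j<h$. Every pair $(y,\ell)$ returned by $\mathrm{Explore}(x,j)$ has $\ell\ge d(x,y)$. Every $y\in N_j$ with $d(x,y)\le8R_j$ is returned, with $\ell\le\alpha_{j+1}d(x,y)$. The procedure takes $K^{O(\lambda)}$ time and makes $K^{O(\lambda)}$ Lift queries.

*Proof.* No arc is shorter than the distance between its ends. This gives the first claim. It also shows that all vertices settled by the search lie in $B(x,16R_j)$, so packing gives the bound on the work.

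Let $D=d(x,y)\le8R_j$. If $D\le R_j$, a table arc suffices. Otherwise, cut a shortest path from $x$ to $y$ into pieces as follows. Each edge heavier than $R_j/4$ is a piece by itself, and it belongs to $F_j$. Each maximal run of the other edges is cut greedily into pieces of length in $(R_j/4,R_j/2]$ and at most one shorter remainder. At most 31 pieces are longer than $R_j/4$, and there are at most 32 runs. So there are at most 63 pieces.

For a piece of length $q$ from $u$ to $v$, there is an arc $a_j(u)\to a_j(v)$ of length at most $\alpha_j(q+4r_j)$. For a heavy edge it comes from Lift. For any other piece it comes from a table, because $d(a_j(u),a_j(v))\le q+4r_j\le R_j$.

Since $a_j(x)=x$ and $a_j(y)=y$, these arcs form a walk from $x$ to $y$. As $D>Kr_j$, its length is at most
$$\alpha_j(D+252r_j)\le\alpha_j(1+256/K)D=\alpha_{j+1}D\le16R_j.\qquad∎$$

**Lemma 3.** Suppose that the levels below $i$ are valid. Attach gives its argument a parent within distance $r_i$ and preserves packing. Once $N_i$ is complete, Tabulate produces a valid table.

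*Proof.* If Attach adds $z$, no current point $x\in N_i$ has $d(z,x)\le r_i/2$. Such a point would be listed in $\Lambda_{i-1}(z)$ with label at most $r_i$. The bound on the distance to the parent is immediate.

An entry kept by Tabulate has $d(x,y)\le2R_i\le8R_{i-1}$, so it is accurate by Lemma 2. The same lemma gives every $y$ with $d(x,y)\le R_i$ a label of at most $2R_i$. ∎

**Lemma 4.** A net hierarchy answers distance queries with stretch $1+\varepsilon$ in $O(h\log n)$ time.

*Proof.* Given $u\ne v$, find the least $i$ such that $\Lambda_i(a_i(u))$ has an entry $(a_i(v),\ell)$, and return $\ell+4r_i$. This is at least $d(u,v)$. If there is no such $i$, return $\infty$. That answer is correct, because by packing $N_h$ has one point in each component.

We have $i\ge1$. The failure on level $i-1$ gives $d(u,v)>R_{i-1}-4r_{i-1}\ge Kr_i/4$. Hence
$$\ell+4r_i\le\alpha_i(d(u,v)+4r_i)+4r_i\le(1+\varepsilon/2+48/K)\,d(u,v)\le(1+\varepsilon)\,d(u,v).\qquad∎$$

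## 4 Net Hierarchy: Dynamic Construction

For $\rho\le R_i-2r_i$, let $\mathrm{Near}(i,\rho)$ be the set of points listed with label at most $2\rho+4r_i$ in $\Lambda_i(a_i(s))$ for some $s\in S$. In a valid hierarchy, old or new, the table property gives
$$\{x\in N_i:f(x)\le\rho\}\ \subseteq\ \mathrm{Near}(i,\rho)\ \subseteq\ \{x\in N_i:f(x)\le2\rho+6r_i\}.\tag{1}$$

We keep the old value of every overwritten memory cell until the update ends, so both versions can be consulted. The update computes *dirty sets* $D_i$, starting from $D_0=S$.

> **Update.** Update the edge tracker of level 0. Then, for $i=1,\dots,h$:
>
> 1. Let $X_i=(N_i^{\rm old}\setminus N_{i-1}^{\rm new})\cup\mathrm{Near}^{\rm old}(i,r_i)$. Remove $X_i$ from $N_i$.
> 2. Let $O_i$ consist of the points of $N_{i-1}^{\rm new}$ that are not in $N_{i-1}^{\rm old}$ or whose old parent is in $X_i$. Call Attach on each of them.
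> 3. Let $D_i$ consist of $X_i$ and all old and new parents of points of $D_{i-1}\cup O_i$. Update the edge tracker of level $i$.
> 4. Call Tabulate on every point of $N_i$ returned by $\mathrm{Explore}(a_{i-1}(s),i-1)$ for some $s\in S$. Discard the tables of the points that left $N_i$.

A node $(x,i)$ is *dirty* if $x\in D_i$, and *clean* otherwise.

**Lemma 5.** After round $i$, levels $0,\dots,i$ are valid for the new graph. Moreover:

- (a) $D_i$ contains every point that enters or leaves $N_i$.
- (b) $f\le10r_i$ on $D_i\cup O_i$. Consequently $|D_i|+|O_i|=2^{O(\lambda)}$.
- (c) Old and new ancestors of dirty nodes are dirty, and a clean node has the same subtree before and after the update.

*Proof.* We use induction on $i$. Level 0 is immediate.

(a) A point that leaves is in $X_i$. A point that enters is in $O_i$ and is its own parent.

(b) Points that enter or leave $N_{i-1}$ lie in $D_{i-1}$, where $f\le5r_i$. With (1), this gives $f\le8r_i$ on $X_i$. Hence $f\le9r_i$ on $O_i$, and $f\le10r_i$ on $D_i$. The size bound follows from packing around the two points of $S$, in the old and in the new graph.

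(c) The first assertion holds by the definition of $D_i$. A point that changes its parent, or enters or leaves $N_{i-1}$, lies in $O_i\cup D_{i-1}$, so its parents are dirty. A clean node therefore has the same children in both versions, and these children are clean.

It remains to prove validity. By (1), every point $x$ that survives step 1 has $f(x)>r_i$. By Lemma 1, the ball $B(x,r_i)$ and the distances from $x$ within it are unchanged. So the surviving points satisfy packing, and their remaining children satisfy covering. All other points of $N^{\rm new}_{i-1}$ are attached in step 2, where Lemma 3 applies.

By Lemmas 2 and 3, step 4 computes a valid table for every $x\in N_i$ with $f(x)\le3R_i$, because $3R_i+2r_{i-1}\le8R_{i-1}$. Now let $f(x)>3R_i$. Then $x$ is an old point of $N_i$. The distances from $x$ up to $2R_i$ are unchanged. By (a) and (b), no point of $B(x,2R_i)$ enters or leaves $N_i$. Its old table is therefore still valid. ∎

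The next lemma is proved in Section 5.

**Lemma 6 (Edge tracker).** For each level $j$ there is a structure that answers $\mathrm{Lift}(x,j)$ in $K^{O(\lambda)}\sqrt\mu$ time. Given $D_0,\dots,D_j$, it can be updated within the same worst-case bound. It can be built, together with the answers to all Lift queries, in $(n+m)K^{O(\lambda)}$ time and space.

**Proof of Theorem 1(a).** Correctness and the query time follow from Lemmas 4 and 5.

In each round, the sets in steps 1–3 are found from $D_{i-1}$, two old tables and the child lists. A round makes $2^{O(\lambda)}$ calls to Attach, one tracker update and $K^{O(\lambda)}$ calls to Explore. By Lemmas 2 and 6, an update takes $K^{O(\lambda)}\sqrt\mu$ time.

Preprocessing is the construction of Section 3.1, with each Lift answer computed once. ∎

**Remark 1 (Reporting paths).** We can store with each table entry a walk no longer than its label, and with each parent link on level $i$ a walk of length at most $r_i$. Represent walks by immutable concatenation nodes with reversal flags, omitting empty walks. Each new walk is a concatenation of $K^{O(\lambda)}$ stored walks and edges. Each retained walk has an end $x$ for which $f(x)$ exceeds the length of the walk, so it survives the update by Lemma 1.

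A query can then list a walk of stretch $1+\varepsilon$ in additional time linear in its number of edges. Since old concatenation nodes may stay referenced, in this variant each update may increase the memory by as much as its running time.

## 5 Edge Tracker

We prove Lemma 6. Fix $j$. Split each edge of $F_j$ into two *half-edges*, one at each endpoint, and call them *twins*.

Take levels $0,\dots,j$ of the hierarchy. Below each node $(v,0)$ hang a binary trie whose leaves are the half-edges at $v$, keyed by the name of the other endpoint. The resulting forest has the following properties.

- Its depth is $O(h)$, and every node has $2^{O(\lambda)}$ children.
- Each tree contains at most $10\mu$ half-edges. Indeed, a cluster has radius at most $2r_j\le R_j/4$, and $F_j$ is the union of five weight classes $(r,2r]$ with $r\ge R_j/4$.
- Edges of $F_j$ join a tree to at most $K^{O(\lambda)}$ trees, by packing.

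**Blocks.** Let $b=\lceil\sqrt\mu\rceil$. We define a set $Y(z)$ for each node $z$, from the bottom up. For a half-edge $z$, let $Y(z)=\{z\}$. For any other node, let $Y(z)$ be the union of the sets passed up by its children.

If $|Y(z)|\ge b$ or $z$ is a root, then $z$ passes up nothing, and $Y(z)$, if nonempty, is a *block closed at $z$*. Otherwise $z$ passes up $Y(z)$.

The blocks partition the half-edges. Each block has size $2^{O(\lambda)}b$, and each tree has at most $10\mu/b+1=O(b)$ blocks. We store the sets $Y(z)$, and each half-edge points to its block.

**Rows.** Each node $z$ stores a dictionary $M(z)$. It maps a block $\beta$ to the lightest edge with one half below $z$ and the other half in $\beta$, if such an edge exists. Ties are broken by vertex names.

A row refers only to blocks of $K^{O(\lambda)}$ trees, so it has $K^{O(\lambda)}b$ entries. The row of an internal node is the keywise minimum of the rows of its children.

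**Queries.** To answer $\mathrm{Lift}(x,j)$, scan the row of the root $(x,j)$. For each block in it, climb from the node at which the block is closed to its root. Keep the lightest edge found for each root. This takes $K^{O(\lambda)}b$ time.

**Updates.** In addition to the dirty nodes of the hierarchy, declare dirty the old and new trie nodes on the paths to the two halves of the updated edge. There are $2^{O(\lambda)}h$ dirty nodes in all.

Lemma 5(c) holds for the extended forest. Thus the sets $Y(z)$ and the blocks at clean nodes do not change. Also, the clean ancestors of a half-edge form an initial part of its path to the root, and this part is the same in both versions. We proceed as follows.

1. For each old block $\beta$ closed at a dirty node, and each half-edge in $\beta$, climb from its twin through the clean nodes. Delete the key $\beta$ from their rows.
2. Rebuild the sets $Y(z)$ and the blocks at the dirty nodes, from the bottom up. Reset the pointers of the half-edges in these blocks.
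3. For each block $\beta$ just built, and each half-edge in $\beta$, climb from its twin through the clean nodes. At each such node $z$, store the edge in $M(z)[\beta]$ if that entry is absent or heavier.
4. Recompute the rows of the dirty nodes, from the bottom up. The row of a half-edge has a single entry, for the block of its twin.

Let $z$ be clean. If $\beta$ is closed at a clean node, the edges between the subtree of $z$ and $\beta$ are unchanged, and so are their weights. Hence $M(z)[\beta]$ remains correct. Steps 1 and 3 correct all other entries of $M(z)$. Step 4 then gives correct rows at the dirty nodes.

For each dirty node, steps 1–3 handle $2^{O(\lambda)}b$ half-edges with one climb each, and step 4 merges $2^{O(\lambda)}$ rows. The total time is $K^{O(\lambda)}b$.

To build the structure, form all blocks and climb to the root once from every half-edge. A half-edge contributes to $O(h)$ sets and rows. The root rows have at most $2m$ entries in total, which bounds the time for all Lift queries. ∎

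## 6 Dynamic LSO and Tree Cover

Let $Q$ be the power of two in $[128/\varepsilon,256/\varepsilon)$, and let $g=\log(8Q)$. Then $K\ge32Q$.

### 6.1 Pair Records

On each level $i$ we keep at most one *record* for each pair $\{x,y\}\subseteq N_i$. A record stores a length $\ell$, two *capture sets* $C(x),C(y)\subseteq N_i$, and a color. We maintain four invariants.

- **(R1)** $d(x,y)\le\ell\le(1+\varepsilon/2)d(x,y)$, and $Qr_i/2\le\ell\le6Qr_i$.
- **(R2)** Every pair with $Qr_i/2\le d(x,y)\le3Qr_i$ has a record.
- **(R3)** $N_i\cap B(x,5r_i)\subseteq C(x)\subseteq B(x,10r_i)$, and likewise for $y$.
- **(R4)** Distinct records of the same level and color have disjoint capture sets.

The two capture sets of one record are also disjoint, since $d(x,y)\ge Qr_i/4>20r_i$. Each net point lists the records whose capture sets contain it.

We create a record from an entry $(y,\ell)\in\Lambda_i(x)$ with $\ell\in[Qr_i/2,6Qr_i]$. The set $C(x)$ consists of the points with label at most $10r_i$ in $\Lambda_i(x)$, and $C(y)$ is defined in the same way. The record gets the least color allowed by (R4).

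A conflicting record has an endpoint within $20r_i$ of $x$ or $y$. By packing there are $Q^{O(\lambda)}$ such records, so $\chi=\varepsilon^{-O(\lambda)}$ colors suffice. Initially we create a record for every pair that has such an entry.

**Lemma 7.** An update can restore (R1)–(R4) by creating and deleting $\varepsilon^{-O(\lambda)}$ records on each level, in $K^{O(\lambda)}$ additional time.

*Proof.* Delete all records with an endpoint in $\mathrm{Near}^{\rm old}(i,7Qr_i)$. By (1), that endpoint has $f\le15Qr_i$.

After the hierarchy has been updated, consider each $x\in\mathrm{Near}^{\rm new}(i,15Qr_i)$ and each entry $(y,\ell)\in\Lambda_i(x)$ with $\ell\in[Qr_i/2,6Qr_i]$. Create a record for $\{x,y\}$ if it has none. All endpoints of created or deleted records have $f\le37Qr_i$, so packing bounds their number.

Both endpoints of a surviving record have $f>7Qr_i$. Their distance is unchanged, and so are their balls of radius $10r_i$. By Lemma 5, no point of these balls enters or leaves $N_i$. Hence the record remains valid.

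For (R2), take a pair whose new distance lies in the required range. If an endpoint has $f\le15Qr_i$, the second step provides a record. Otherwise both points are old and their distance is unchanged. The pair then had a record, and that record was not deleted. ∎

### 6.2 The Trees

There are no records on levels $i<g$, because $6Qr_i<K^2$ there. For the same reason, covering forces $N_i=V$ on these levels. Since $r_{h-g}\ge2nWK^2$, every level $i\ge h-g$ has one point in each component and no records.

For each $t\in\{0,\dots,g-1\}$ and each color $c$, we define an ordered tree $T_{t,c}$. Its nodes are the pairs $(x,i)$ with $x\in N_i$ and $i\equiv t\pmod g$, together with an extra root. The leaf $(v,t)$ represents the vertex $v$. Parents are assigned as follows.

1. Take a level-$i$ record of color $c$ for a pair $\{x,y\}$, where $x$ has the smaller name. Then $(y,i)$ is the *last* child of $(x,i)$, joined by an edge of weight $\ell$. We call $(y,i)$ a *tail*.
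2. Every other node $(z,i-g)$ with $i\le h$ has a parent on level $i$, joined by an edge of weight $12r_i$. The parent is $(x,i)$ if $a_i(z)\in C(x)$ for an endpoint $x$ of a level-$i$ record of color $c$. Otherwise it is $(a_i(z),i)$.
3. The nodes of the top level are joined to the extra root by edges of infinite weight.

By (R4), these rules are unambiguous and a tail has no tail child. The children other than the tail may be in any order.

Every edge weighs at least the distance between the two vertices that label its ends. So the tree $T=T_{t,c}$ satisfies $d_T\ge d$. Its *ordering* is the depth-first order of the leaves that represent vertices. There are $g\chi=\varepsilon^{-O(\lambda)}$ trees.

**Lemma 8.** Let $u\ne v$ be at finite distance $D$. The ordering of some tree $T$ has two adjacent intervals $A\ni u$ and $B\ni v$ such that, for all $a\in A$ and $b\in B$,
$$d(u,a)\le\varepsilon D/8,\qquad d(v,b)\le\varepsilon D/8,\qquad d_T(a,b)\le(1+\varepsilon)D.$$

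*Proof.* The *core* of a node is the set of vertices below it but not below its tail child. We claim that, in any of the trees, the core of a level-$i$ node is within tree distance $13r_i$ of that node. We also claim that all vertices below the node are within tree distance $7Qr_i$.

The first claim implies the second on the same level, since $6Qr_i+13r_i\le7Qr_i$. The second claim on level $i-g$ implies the first on level $i$, since $7Qr_{i-g}\le r_i$. The lowest level is trivial, so both claims follow.

Choose $i$ with $Qr_i\le D<2Qr_i$, and let $x=a_i(u)$ and $y=a_i(v)$. We have $|d(x,y)-D|\le4r_i$, so by (R2) the pair $\{x,y\}$ has a record. In particular $i\ge g$. Let $c$ be the color of the record, and let $T=T_{i\bmod g,\,c}$.

Let $(z,i-g)$ be the highest ancestor of $u$ in $T$ on level $i-g$. It is not a tail, and $d(u,z)\le7Qr_{i-g}\le r_i$. Therefore
$$d(a_i(z),x)\le d(a_i(z),z)+d(z,u)+d(u,x)\le5r_i .$$
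By (R3), the parent of $(z,i-g)$ is $(x,i)$. So $u$ lies in the core $A$ of $(x,i)$. Likewise, $v$ lies in the core $B$ of $(y,i)$.

One of these two nodes is the last child of the other, so $A$ and $B$ are adjacent intervals. Finally, $d(u,a)$ and $d(v,b)$ are at most $15r_i\le\varepsilon D/8$, and
$$d_T(a,b)\le26r_i+(1+\varepsilon/2)(D+4r_i)\le(1+\varepsilon/2+34/Q)D\le(1+\varepsilon)D.\qquad∎$$

**Proof of Theorem 1(b) and (c).** By Lemma 8, the orderings form an LSO and the trees form a tree cover. It remains to maintain them.

Call a node *affected* if it is inserted or deleted, or if the edge to its parent changes. By Lemma 5(c), a node $(z,i-g)$ with $i\le h$ can be affected only in three cases:

- $z$ is an endpoint of a created or deleted record on level $i-g$;
- the old or new $a_i(z)$ lies in $D_i$;
- $a_i(z)$ lies in a capture set of a created or deleted record on level $i$.

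A node on the top level can be affected only if it is dirty. A point of $N_i$ has $2^{O(\lambda g)}=\varepsilon^{-O(\lambda)}$ descendants on level $i-g$. By Lemmas 5 and 7, we can therefore list the affected nodes of all trees. There are $\varepsilon^{-O(\lambda)}h=\varepsilon^{-O(\lambda)}L$ of them.

First move each affected old node, with its subtree, below the extra root, and create the new nodes there. Then move each affected node of the new tree to its new parent, as the last child if it is a tail and as the first child otherwise. Finally, delete the obsolete nodes, which now have no children. Apart from edges to the extra root, every intermediate structure uses only old edges or only new edges, so it is a tree.

A move relocates one interval of the ordering and thus changes $O(1)$ consecutive pairs. We store the Euler tour of each tree in a balanced search tree [HK99], augmented with counts of the leaves that represent vertices. A move, including the search for the ends of its interval and their neighbors, then takes $O(h)$ time. A doubly linked list of the ordering, updated at these positions, answers predecessor and successor queries in $O(1)$ time.

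All records and trees can be built and stored within $nK^{O(\lambda)}$ time and space. ∎

## 7 Lower Bounds

### 7.1 Update Time

**Lemma 9.** Fix $\eta\in(0,1)$. Given a $k\times k$ Boolean matrix with $N$ ones, whose rows and columns are each marked active or inactive, we can build in linear time a graph with $n=O(k+N)$ vertices such that:

- changing one mark takes at most four edge updates;
- after every edge update, the graph has maximum degree 3, doubling dimension at most 3 and weights $O(n)$;
- one distance query of stretch $3-\eta$ decides whether an active row and an active column meet in a one.

*Proof.* Represent each row and each column by a *segment*. This is a path of unit edges with one vertex for each one in that row or column, and at least one vertex in all. For each one in the matrix, join its two vertices by a *heavy* edge of weight $w=\lceil6n/\eta\rceil$.

Add four vertices $s,s',t,t'$. Using unit edges, concatenate the active row segments into a path starting at $s$, and the inactive ones into a path starting at $s'$. Do the same for the columns with $t$ and $t'$.

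To change a mark, cut out the segment, join its former neighbors, and append it to the other path. At all times the degree is at most 3, and the unit edges form at most six disjoint paths that cover all vertices.

A ball of radius $r<w$ is an interval of one of these paths, so three balls of radius $r/2$ cover it. If $r\ge w\ge2n$, one ball of radius $r/2$ covers an entire path, so six balls cover the graph. The doubling dimension is thus at most 3.

If an active row and an active column meet in a one, then $d(s,t)\le w+n$. Otherwise, no path from $s$ to $t$ uses exactly one heavy edge. Every such path uses an odd number of heavy edges, so $d(s,t)\ge3w$. Since $(3-\eta)(w+n)<3w$, the query distinguishes the two cases. ∎

**Proof of Theorem 2.** (a) Henzinger, Krinninger, Nanongkai and Saranurak [HKNS15, Theorem 2.4] proved the following consequence of the OMv conjecture. Even after polynomial preprocessing of a $k\times k$ Boolean matrix $M$, no algorithm with error probability at most $1/3$ computes $u^{\mathsf T}Mv$ for $k$ pairs $(u,v)$, given online, in total time $O(k^{3-\delta})$ for a constant $\delta>0$.

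Apply Lemma 9 to $M$. The graph has $O(k^2)$ edges, so $\mu=\Theta(k^2)$ bounds its load. Add isolated vertices until $\mu=\Theta(n^c)$. Each pair $(u,v)$ costs $O(k)$ updates and one query. The assumed data structure would take total time $O(k^{3-2\gamma})$.

(b) Apply Lemma 9 to the adjacency matrix of an $m$-edge graph without isolated vertices. For each vertex in turn, activate its neighbors among both the rows and the columns, ask one query, and deactivate them. The query succeeds exactly when the vertex lies in a triangle. In total we make $O(m)$ operations on a graph with $O(m)$ vertices. ∎

### 7.2 Changes to the Orderings

**Proof of Theorem 3.** Let $p\ge1$. Take $k$ disjoint copies of a path with $q$ vertices. Each copy $a$ has an end $a^0$ and, for $1\le j\le p$, a vertex $a^j$ at distance $4^j$ from $a^0$. Choose $k=\lceil4\tau q/p\rceil+1$.

The $\tau$ orderings have at most $\tau kq$ consecutive pairs inside the union of the paths. By averaging, some two paths $a,b$ are linked by at most $2\tau q/(k-1)\le p/2$ consecutive pairs. Insert a unit edge $a^0b^0$.

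Now $d(a^j,b^j)\le3\cdot4^j$. Let $I_j(a)$ and $I_j(b)$ be the balls of radius $\frac38 4^j$ around $a^j$ and $b^j$. Each lies in its own path, and all $2p$ balls are disjoint.

In the ordering that serves the pair $a^j,b^j$, every point between them lies in $I_j(a)\cup I_j(b)$. So some consecutive pair has one point in each of these two balls. The paths $a$ and $b$ are therefore linked by at least $p$ distinct consecutive pairs, and at least $p/2$ of these are new.

With weights, we can take $q=p+1$, which needs $O(\tau p)$ vertices and $W\le4^p$. Without weights, we take $q=4^p+1$, which needs $O(\tau16^p)$ vertices. Any unused vertices are left isolated. The better of the two choices gives $p=\Omega(\min\{n,\log(nW)\})$. ∎

## 8 Applications

We prove Theorem 4. For each tree $T$ of Section 6, restrict its ordering to $U$. Join every two terminals that are at most $k+1$ positions apart by an edge of weight $d_T$, omitting infinite weights. Let $H_k$ be the union of these graphs over all trees. As in [CHJ20], its degree is $(k+1)\varepsilon^{-O(\lambda)}$.

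**Maintenance.** Moving a subtree does not change $d_T$ between two leaves inside it, or between two leaves outside it. The only edges of $H_k$ that change are those that cross an end of the moved interval, or its old or new position. There are $O((k+1)^2)$ of them. A terminal update changes $O(k+1)$ edges in each tree.

We find these edges using terminal counts in the Euler tours. We compute each weight by climbing the tree, in $O(h)$ time. This gives the claimed update time.

**Fault-tolerant emulators.** Let $|F|\le k$ and $u,v\in U\setminus F$, at finite distance $D>0$. We show by induction on $D$ that $d_{H_k-F}(u,v)\le(1+2\varepsilon)D$.

Take $T$, $A$ and $B$ from Lemma 8. Let $a\in A$ and $b\in B$ be the terminals outside $F$ nearest to the common boundary of the two intervals. Only terminals of $F$ lie between them, so $ab$ is an edge of $H_k$ of weight at most $(1+\varepsilon)D$. Applying the induction hypothesis to $(u,a)$ and $(b,v)$ gives
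$$d_{H_k-F}(u,v)\le(1+\varepsilon)D+2(1+2\varepsilon)\,\varepsilon D/8\le(1+2\varepsilon)D.$$
No edge of $H_k$ underestimates a distance. Rescaling $\varepsilon$ proves (a).

**Nearest terminals.** Given $u\notin U$, inspect the nearest terminal on each side of $u$ in each ordering, and return the one with the smallest tree distance.

Let $v$ be a true nearest terminal, and apply Lemma 8. The interval $A$ contains no terminal, since any terminal in it would be closer to $u$ than $v$ is. So one of the inspected terminals lies in $B$, and its tree distance from $u$ is at most $(1+\varepsilon)d(u,v)$.

**Bichromatic closest pair.** Keep the red–blue edges of $H_0$ in a heap. Apply Lemma 8 to a closest pair, with $u$ red and $v$ blue. By minimality, all terminals in $A$ are red and all terminals in $B$ are blue. So $H_0$ has a red–blue edge of weight at most $(1+\varepsilon)d(u,v)$. This proves (b).

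**Spanning trees and Steiner trees.** An update changes $\varepsilon^{-O(\lambda)}L$ edges of $H_0$. Pass these changes to the deterministic minimum spanning forest structure of Holm, de Lichtenberg and Thorup [HLT01], which takes $O(\log^4n)$ amortized time per change.

Since $H_0$ has stretch $1+2\varepsilon$, its minimum spanning tree weight is within that factor of the minimum spanning tree weight of $(U,d_G)$. The latter lies between the optimal Steiner tree cost and twice that cost. Rescaling $\varepsilon$ proves (c). ∎

## References

- [ACGP16] I. Abraham, S. Chechik, C. Gavoille, D. Peleg. Forbidden-set distance labels for graphs of bounded doubling dimension. *ACM Trans. Algorithms* 12(2), 2016.
- [AV26] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
- [AYZ97] N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica* 17, 1997.
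- [BCF26] S. Bhore, J. Conroy, A. Filtser. Dynamic light spanners in doubling metrics. arXiv:2603.23490.
- [BFN22] Y. Bartal, O. N. Fandina, O. Neiman. Covering metric spaces by few trees. *J. Comput. Syst. Sci.* 130, 2022.
- [BGKLR11] Y. Bartal, L.-A. Gottlieb, T. Kopelowitz, M. Lewenstein, L. Roditty. Fast, precise and dynamic distance queries. SODA 2011.
- [CCLST25] H.-C. Chang, J. Conroy, H. Le, S. Solomon, C. Than. Light tree covers, routing, and path-reporting oracles via spanning tree covers in doubling graphs. STOC 2025.
- [CG06] R. Cole, L.-A. Gottlieb. Searching dynamic point sets in spaces with bounded doubling dimension. STOC 2006.
- [CHJ20] T. M. Chan, S. Har-Peled, M. Jones. On locality-sensitive orderings and their applications. *SIAM J. Comput.* 49(3), 2020.
- [CI24] S. Collette, J. Iacono. Distances and shortest paths on graphs of bounded highway dimension: simple, fast, dynamic. SODA 2024.
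- [FGPP24] A. Filtser, G. Goranci, N. Patel, M. Probst Gutenberg. Near-optimal $(1+\varepsilon)$-approximate fully-dynamic all-pairs shortest paths in planar graphs. FOCS 2024.
- [FL22] A. Filtser, H. Le. Locality-sensitive orderings and applications to reliable spanners. STOC 2022.
- [Fre85] G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. *SIAM J. Comput.* 14(4), 1985.
- [GGN04] J. Gao, L. J. Guibas, A. Nguyen. Deformable spanners and applications. SoCG 2004.
- [GT08] A. Gupta, K. Talwar. How to complete a doubling metric. LATIN 2008.
- [HK99] M. Henzinger, V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. *J. ACM* 46(4), 1999.
- [HKNS15] M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
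- [HLS24] B. Haeupler, Y. Long, T. Saranurak. Dynamic deterministic constant-approximate distance oracles with $n^\epsilon$ worst-case update time. FOCS 2024.
- [HLT01] J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM* 48(4), 2001.
- [LL24] A. La, H. Le. Dynamic locality sensitive orderings in doubling metrics. arXiv:2408.14617.
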